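# A Monoidal Topological Quantum Field Theory for Representation and Character Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Deligne–Hodge polynomials of representation varieties are computed by a monoidal, and not merely lax monoidal, Topological Quantum Field Theory with values in a rigid abelian tensor category. This holds in every dimension and for every complex algebraic group. For reductive groups it also holds for character varieties. For groups of positive dimension, the target can be taken semisimple for surfaces, but in no higher dimension. The main tool is a realization of the Deligne–Hodge polynomial of an arbitrary variety as a number of points modulo a prime.

## 1. Introduction

Fix a complex algebraic group $G$. A closed connected manifold $W$ has a representation variety $\mathfrak X_G(W)=\operatorname{Hom}(\pi_1(W),G)$ and, if $G$ is reductive, a character variety $\mathcal R_G(W)=\mathfrak X_G(W)/\!/G$. Their Deligne–Hodge polynomials $e(-)\in\mathbb Z[u,v]$ have been studied by two methods. The arithmetic method [HRV, BK] uses a theorem of Katz and requires the number of points over $\mathbb F_q$ to be a polynomial in $q$. The geometric method [LMN, MM] uses stratifications.

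González-Prieto, Logares and Muñoz [GLM] turned the second method into a field theory. Let $R=\mathrm K\mathbf{MHS}$, and let $\mathbf{Bdp}_n$ be the category of oriented $n$-bordisms with basepoints. Using mixed Hodge modules, they built a lax monoidal functor $\mathcal Z\colon\mathbf{Bdp}_n\to R\text{-}\mathbf{Mod}$ such that
$$e\big(\mathcal Z(W,A)(\mathbb Q_0)\big)=e(G)^{|A|-1}\,e(\mathfrak X_G(W)).$$
The later versions for virtual classes [GP1] and character stacks [GHV] are also lax. The character field theory of [BGN] computes the homology of character stacks of surfaces for reductive groups.

González-Prieto [GP2] showed that, when $\dim G>0$ and $n\ge2$, no monoidal TQFT with values in modules computes these polynomials. He also suggested that character varieties are not computed even by an almost-TQFT.

In this paper we remove the word "lax" by passing to other tensor categories. A *tensor category* is here a rigid abelian symmetric monoidal category in which $\operatorname{End}(\mathbf 1)$ is a field. It is *split* if all short exact sequences split. Some such requirement is needed, since otherwise the linearized bordism category would be a tautological target.

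Let $\mathcal Z^{g}\subseteq\mathcal Z$ be the subtheory spanned over $R$ by the classes $f_!\underline{\mathbb Q}_Y$ of morphisms of varieties. It contains every state produced by a bordism from the empty set.

**Theorem 1.1.** *There is a split tensor category $\mathcal T$, with $\operatorname{End}(\mathbf 1)\supseteq\mathbb Q(u,v)$, such that for every $n\geq1$ and every complex algebraic group $G$ there is a symmetric monoidal functor $\mathbf Z\colon\mathbf{Bdp}_n\to\mathcal T$ with*
$$\mathbf Z(W,A)=e(G)^{|A|-1}\,e(\mathfrak X_G(W))$$
*for all closed connected $W$. Moreover, there is a monoidal natural transformation $\tau\colon\mathcal Z^{g}\Rightarrow\operatorname{Hom}_{\mathcal T}(\mathbf 1,\mathbf Z(-))$ which equals $e$ on the empty manifold. Its kernel is the radical of the pairing $(M,N)\mapsto e(c_!(M\otimes N))$, where $c$ is the map to a point.*

Thus all linear relations among the states of $\mathcal Z^g$ persist in $\mathbf Z$, and nothing visible to Deligne–Hodge polynomials is lost. We can also remove the basepoints and pass to the GIT quotient. Write $\mathbf{Bd}_n$ for the usual oriented bordism category.

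**Theorem 1.2.** *For every $n\ge1$, each of the following invariants of closed connected manifolds is computed by a symmetric monoidal functor $\mathbf{Bd}_n\to\mathcal T$:*

1. *$e(\mathfrak X_G(W))/e(G)$, for any complex algebraic group $G$;*
2. *$e(\mathcal R_G(W))$, for any reductive group $G$, connected or not.*

The next result determines when a smaller target is possible.

**Theorem 1.3.** *Let $\dim G>0$ and $n\geq2$, and consider either invariant of Theorem 1.2, over any field containing $\mathbb Q(u,v)$.*

1. *No monoidal TQFT with values in vector spaces or super vector spaces computes it.*
2. *If $n=2$, it is computed by a monoidal TQFT with values in a semisimple tensor category with finite-dimensional Hom spaces.*
3. *If $n\ge3$, no monoidal TQFT with values in a tensor category with finite-dimensional Hom spaces computes it. Neither does any lax monoidal TQFT or almost-TQFT with finite-dimensional state spaces.*

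Part (1) is the argument of [GP2]. Part (2) implies that $e(\mathcal R_G(\Sigma_g))$ satisfies a linear recurrence in the genus for every reductive $G$. So the Deligne–Hodge polynomials of character varieties of surfaces are almost-quantizable, contrary to the expectation in [GP2].

Section 2 contains the main step. We show that the Deligne–Hodge polynomial of any variety, polynomial count or not, is a limit of point counts reduced modulo varying primes. Section 3 constructs $\mathcal T$, and Section 4 obtains the TQFTs as limits of finite gauge theories. Section 5 proves Theorem 1.3.

Our results concern $e$. We do not obtain a monoidal theory for the finer class in $\mathrm K\mathbf{MHS}$, which [GLM] also computes. Section 6 shows that the corresponding refinement of our counting theorem would imply the Mumford–Tate conjecture for abelian varieties.

Several ideas are borrowed. The comparison between the geometric TQFT and point counting over a fixed finite field is in [GHV]. The use of Hodge–Tate theory goes back to Katz's appendix to [HRV], and Lemma 2.1 adapts Serre's argument on Frobenius tori [Se2]. Counting modulo an integer in pseudofinite fields is studied in [Jo]. Ultraproducts of tensor categories in varying characteristic are due to Deligne; see [Har]. Section 5 uses ideas of [Had, Ja, KOK].

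## 2. Hodge theory and counting points

Varieties are separated schemes of finite type over a field. We fix embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and into each $\overline{\mathbb Q}_\nu$.

### 2.1. Frobenius eigenvalues and Hodge numbers

Let $k_0$ be a finite field with $q$ elements and characteristic $p$. For $d\geq1$, let $k_d$ be its extension of degree $d$. Let $\Omega$ be the group of units $\alpha$ of $\overline{\mathbb Z}[1/p]$ all of whose conjugates have absolute value $q^{w(\alpha)/2}$, for some integer $w(\alpha)$. For $M=\sum n_\alpha[\alpha]\in\mathbb Z[\Omega]$, put
$$M(d)=\sum n_\alpha\alpha^d,\qquad \overline M=\sum n_\alpha[\overline\alpha].$$
The sequence $(M(d))_{d\ge1}$ determines $M$. By the trace formula and [D1, D2], each $k_0$-variety $X$ has a class $\operatorname{Fr}(X)\in\mathbb Z[\Omega]$ with $\operatorname{Fr}(X)(d)=|X(k_d)|$.

A homomorphism $\theta\colon\overline{\mathbb Q}^\times\to\mathbb Q$ with $\theta(q)=1$ defines a ring homomorphism
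$$\eta\colon\mathbb Z[\Omega]\to\mathbb Z[u^{\mathbb Q},v^{\mathbb Q}],\qquad[\alpha]\mapsto u^{\theta(\alpha)}v^{w(\alpha)-\theta(\alpha)}.$$
It sends weight to total degree. Since $\alpha\overline\alpha=q^{w(\alpha)}$, we have $\eta(\overline M)(u,v)=\eta(M)(v,u)$. Put $e_\theta(X)=\eta(\operatorname{Fr}(X))$. This is unchanged when $(k_0,\theta)$ is replaced by $(k_d,\theta/d)$, a replacement we call *extending $k_0$*.

**Lemma 2.1.** *Let $S\subset\mathbb C$ be a finitely generated ring, and let $X_1,\dots,X_s$ be separated $S$-schemes of finite type. There are a homomorphism $S\to k_0$ to a finite field and a $\theta$ as above such that $e_\theta(X_{j,k_0})=e(X_{j,\mathbb C})$ for all $j$.*

*Proof.* We may enlarge $S$. The Grothendieck ring of complex varieties is generated by smooth projective varieties, any relation in it spreads out, and $e$ and $e_\theta$ are additive. So we may assume that the $X_j$ are smooth and projective over $S$, and that one of them is $\mathbb P^1$. Choose a homomorphism from $S$ to a number field $E$. Hodge numbers are constant in smooth projective families in characteristic zero, so $X_{j,E}$ and $X_{j,\mathbb C}$ have the same ones.

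Fix a prime $\nu$, and put
$$V=\bigoplus_{j,w}H^w(X_{j,\overline E},\mathbb Q_\nu),\qquad N=\dim V.$$
Let $H\subseteq\mathrm{GL}(V\otimes\mathbb C_\nu)$ be the Zariski closure of the Galois image. After enlarging $E$, it is connected. The Hodge–Tate decomposition [Fa] at a place above $\nu$ defines a cocharacter $h$ of $H$ [Se1, §1]. We choose its sign so that the weight $a$ has multiplicity $h^{a,w-a}(X_j)$ on the summand $H^w(X_j)$.

Choose a maximal torus $T\subseteq H$ containing the image of $h$. Let $\epsilon_1,\dots,\epsilon_N$ be its weights in an eigenbasis adapted to the summands of $V$. Let $\Lambda_T=\{m\in\mathbb Z^N:\epsilon^m=1\}$, in multi-index notation.

For all but finitely many primes of $E$, the ring $S$ maps to the residue field, of cardinality $q$ say, and $V$ is unramified. Order the eigenvalues $\alpha_1,\dots,\alpha_N$ of geometric Frobenius at such a prime, and set
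$$\Lambda=\{m\in\mathbb Z^N:\alpha^m\text{ is a root of unity}\}.$$
The $\alpha_r$ are the roots of a monic integer polynomial of degree $N$, so they generate a field of degree at most $N!$. The roots of unity in that field are killed by an integer $c\geq 1$ depending only on $N$.

By Kronecker's theorem, $\Lambda$ is the common orthogonal of the vector $(w(\alpha_r))_r$ and the vectors
$$\big(\operatorname{ord}_{\mathfrak P}\alpha_r/\operatorname{ord}_{\mathfrak P}q\big)_r,\qquad\mathfrak P\mid p.$$
The entries of these vectors lie between $0$ and the largest weight of $V$, and have denominators at most $N!\,[E:\mathbb Q]$. Hence only finitely many lattices $\Lambda$ occur as the prime and the ordering vary.

For each such $\Lambda\not\subseteq\Lambda_T$, choose $m_\Lambda\in\Lambda\setminus\Lambda_T$. Then $D=\bigcup_\Lambda\ker(\epsilon^{cm_\Lambda})$ is a proper closed subset of $T$. The characteristic polynomial map $\kappa\colon H\to\mathbb A^N$ has finite fibres on $T$. Therefore $\{g:\kappa(g)\notin\overline{\kappa(D)}\}$ is a nonempty, conjugation-invariant open subset of $H$. By Chebotarev's theorem it contains a Frobenius element at a prime as above. Let $k_0$ be the residue field.

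The semisimple part of this element is conjugate in $H$ to some $t\in T\setminus D$. Order the eigenvalues by $\alpha_r=\epsilon_r(t)$. This ordering respects the summands of $V$, because $H$ preserves them. Now $\Lambda\subseteq\Lambda_T$, since otherwise $t\in\ker(\epsilon^{cm_\Lambda})$. So $\alpha_r\mapsto\langle\epsilon_r,h\rangle$ defines a homomorphism on the group generated by the $\alpha_r$. As $\mathbb Q$ is divisible, it extends to $\theta\colon\overline{\mathbb Q}^\times\to\mathbb Q$.

Exactly $h^{a,w-a}(X_j)$ of the eigenvalues on $H^w(X_j)$ satisfy $\theta(\alpha)=a$. The case of $\mathbb P^1$ gives $\theta(q)=1$, and the lemma follows. ∎

### 2.2. Null classes

A *virtual variety over $X$* is a formal integer combination $\xi$ of morphisms $Y\to X$. These are multiplied by fibre product, and $\int\xi$ denotes the underlying combination of varieties. Over a finite field $k$, we write $\xi(x)$ for the signed number of $k$-points above $x\in X(k)$. Over $\mathbb C$, we call $\xi$ *null* if $e(\int\xi^2)=0$.

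**Lemma 2.2.** *Let $\xi$ be a virtual variety over a $k_0$-variety $X$, with $e_\theta(\int\xi^2)=0$. After extending $k_0$, there are finitely many $M_L\in\ker\eta$ such that, for all $d\ge 1$ and $x\in X(k_d)$, the integer $\xi(x)$ is a $\overline{\mathbb Z}$-linear combination of the $M_L(d)$.*

*Proof.* Take $\nu\ne p$, and consider the sheaves $R^mf_!\overline{\mathbb Q}_\nu$ for the morphisms $f$ occurring in $\xi$. After extending $k_0$, we can stratify $X$ so that:

- each stratum is smooth, geometrically connected, and has a rational point;
- on each stratum these sheaves are lisse, with geometrically irreducible constituents.

The constituents are pure [D2, 3.3.1 and 3.4.1], and their Frobenius eigenvalues are algebraic integers [D1].

On each stratum choose one constituent $L$ in each geometric isomorphism class. Let $w_L$ be its weight, $t_L$ its trace function, and $\delta_L$ the dimension of the stratum. By Schur's lemma, any other constituent in the class is the twist of $L$ by a constant $\beta$. Comparing eigenvalues at a rational point shows that $\beta\in\Omega$. Thus there are $M_L\in\mathbb Z[\Omega]$ with
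$$\xi(x)=\sum_L M_L(d)\,t_L(x),\qquad x\in X(k_d),$$
where $L$ runs over the chosen sheaves on the stratum of $x$. It remains to prove that $\eta(M_L)=0$.

The sheaf $\overline L=L^\vee(-w_L)$ has trace function $\overline{t_L}$. Summing $\xi(x)^2=\xi(x)\overline{\xi(x)}$ over $X(k_d)$, for all $d$, gives an identity in $\mathbb Z[\Omega]$:
$$\operatorname{Fr}\Big(\int\xi^2\Big)=\sum_{L,L'}M_L\,\overline{M_{L'}}\,C_{L,L'}.\tag{1}$$
Here $L$ and $L'$ live on the same stratum, and $C_{L,L'}$ is the alternating sum of the Frobenius eigenvalues on $H^\bullet_c(L\otimes\overline{L'})$. It lies in $\mathbb Z[\Omega]$ by [D1, D2].

Cohomology in degrees below $2\delta_L$ has weights less than $w_L+w_{L'}+2\delta_L$ [D2, 3.3.1]. The top cohomology is a Tate twist of the geometric coinvariants. So it vanishes for $L\ne L'$, and for $L=L'$ it is a line with eigenvalue $q^{w_L+\delta_L}$.

Suppose that some $\eta(M_L)$ is nonzero. For each such $L$, let $m_L$ be the top homogeneous part of $\eta(M_L)$, and put $b_L=\deg m_L+w_L+\delta_L$. Let $b=\max b_L$. Applying $\eta$ to (1) and taking the part of total degree $2b$ gives
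$$0=\sum_{b_L=b}m_L(u,v)\,m_L(v,u)\,(uv)^{w_L+\delta_L}.$$
The coefficient of $(uv)^b$ on the right is the sum of the squares of all the coefficients of these $m_L$. It is positive, a contradiction. ∎

### 2.3. Reduction modulo a prime

**Theorem 2.3.** *Let $S$ and $X_1,\dots,X_s$ be as in Lemma 2.1. Let $\xi_j$ be a virtual variety over $X_j$, defined over $S$ and null over $\mathbb C$ (possibly zero). Let $0\neq f\in\mathbb Z[u,v]$. There are a homomorphism $S\to k$ to a finite field, a prime $\ell$, and $a,b\in\mathbb F_\ell$ with $f(a,b)\ne0$, such that for all $j$:*

1. *$|X_j(k)|\equiv e(X_{j,\mathbb C})(a,b)\pmod\ell$;*
2. *$\xi_j(x)\equiv0\pmod\ell$ for every $x\in X_j(k)$.*

*Proof.* Together the $\xi_j$ form a null class $\xi$ over $\bigsqcup X_j$. Apply Lemma 2.1 to the $X_j$ and to the schemes occurring in $\xi^2$. Then apply Lemma 2.2 to $\xi$. Let $\Phi\subset\Omega$ be the group generated by the supports of the $\operatorname{Fr}(X_j)$ and the $M_L$, and let $E$ be a number field containing $\Phi$.

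The elements of $E^\times$ having a positive power in $\Phi$ are units of $\mathcal O_E[1/p]$. They therefore form a finitely generated group, in which $\Phi$ has finite index. Choose a prime $r>\deg f$ dividing neither this index nor the denominators of $\theta(\Phi)$. Then $\Phi/\Phi^r$ injects into $E^\times/E^{\times r}$. The field $E'=E(\mu_r)$ has degree prime to $r$ over $E$, so taking norms shows that $\Phi/\Phi^r$ also injects into $E'^\times/E'^{\times r}$.

Since $r>\deg f$, there are $\zeta_1,\zeta_2\in\mu_r$ with $f(\zeta_1,\zeta_2)\neq0$. Consider the character
$$\psi\colon\Phi\to\mu_r,\qquad\psi(\alpha)=\zeta_1^{\theta(\alpha)}\zeta_2^{w(\alpha)-\theta(\alpha)}.$$
By Kummer theory, some $\sigma\in\operatorname{Gal}(E'(\Phi^{1/r})/E')$ satisfies $\sigma(\alpha^{1/r})=\psi(\alpha)\alpha^{1/r}$ for all $\alpha\in\Phi$. By Chebotarev's theorem, $\sigma$ is the arithmetic Frobenius at a prime $\lambda$ of $E'$ of degree one that does not divide $pr\,f(\zeta_1,\zeta_2)$.

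Let $\mathbb F_\ell$ be the residue field of $\lambda$, and let $a,b$ be the images of $\zeta_1,\zeta_2$. Then $r\mid\ell-1$, and for $d=(\ell-1)/r$ we have
$$\alpha^d\equiv\psi(\alpha)\pmod\lambda\qquad\text{for all }\alpha\in\Phi.$$
Hence $M(d)\equiv\eta(M)(a,b)$ for all $M\in\mathbb Z[\Phi]$. Take $k=k_d$. The choice $M=\operatorname{Fr}(X_j)$ gives (1). The choice $M=M_L$ shows that each $\xi_j(x)$ lies in a prime of $\overline{\mathbb Z}[1/p]$ above $\ell$, which gives (2). ∎

### 2.4. Passing to the limit

Let $I$ be the set of inputs $(S,\{(X_j,\xi_j)\},f)$ of Theorem 2.3, up to isomorphism. It is directed by enlarging $S$, lengthening the list and multiplying $f$. Fix an ultrafilter $\mathcal U$ on $I$ containing all the sets $\{i':i'\ge i\}$. *Almost all* will refer to $\mathcal U$.

For each $i\in I$ choose an output $(k_i,\ell_i,a_i,b_i)$, and form the fields
$$\mathbb F=\prod\nolimits_{\mathcal U}k_i,\qquad\mathbb K=\prod\nolimits_{\mathcal U}\mathbb F_{\ell_i}.$$
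The maps $S\to k_i$ embed $\mathbb C$ in $\mathbb F$. Every nonzero $f$ satisfies $f(a_i,b_i)\ne0$ for almost all $i$, so $u\mapsto(a_i)$, $v\mapsto(b_i)$ embeds $\mathbb Q(u,v)$ in $\mathbb K$.

A finite diagram of varieties over $\mathbb F$, and in particular over $\mathbb C$, is defined over a finitely generated subring. It thus has models over $k_i$ for almost all $i$, and two choices agree for almost all $i$. Constructible properties pass to almost all models. We write $X(k_i)$ for the points of the model. Theorem 2.3 now reads as follows.

**Corollary 2.4.** *For every complex variety $X$ we have $(|X(k_i)|)_i=e(X)$ in $\mathbb K$. If $\xi$ is null over $X$, then for almost all $i$ the function $\xi$ vanishes modulo $\ell_i$ on $X(k_i)$.*

## 3. Monoidal Topological Quantum Field Theories

### 3.1. The target category

An object of $\mathcal T$ is a family $(V_i)_{i\in I}$, where $V_i$ is a finite-dimensional $\mathbb F_{\ell_i}$-vector space. Morphisms are given by
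$$\operatorname{Hom}_{\mathcal T}\big((V_i),(V_i')\big)=\prod\nolimits_{\mathcal U}\operatorname{Hom}(V_i,V'_i).$$
Objects and morphisms need only be specified for almost all $i$. Sums, tensor products and duals are formed index by index, so $\mathcal T$ is additive, symmetric monoidal and rigid, with $\operatorname{End}(\mathbf 1)=\mathbb K$. Every morphism is a projection onto a direct summand followed by the inclusion of a direct summand, because this holds at each index. Hence $\mathcal T$ is a split tensor category.

### 3.2. The algebraisation functor

For a complex variety $X$, let $\mathcal A(X)\in\mathcal T$ be the family of spaces of functions $X(k_i)\to\mathbb F_{\ell_i}$. To a span $X\xleftarrow{f}Y\xrightarrow{g}X'$ we assign the maps
$$\varphi\longmapsto\Big(x'\mapsto\sum_{y\in Y(k_i),\ g(y)=x'}\varphi(f(y))\Big).$$
Taking points commutes with fibre products, so this respects composition. Functions on a product of two finite sets form the tensor product of the two function spaces, so $\mathcal A(X)\otimes\mathcal A(X')\cong\mathcal A(X\times X')$, naturally and symmetrically. Together with Corollary 2.4, this proves the following.

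**Proposition 3.1.** *The functor $\mathcal A\colon\operatorname{Span}(\mathbf{Var}_{\mathbb C})\to\mathcal T$ is symmetric monoidal, and it sends the span $\star\leftarrow X\to\star$ to $e(X)$.*

### 3.3. Comparison with mixed Hodge modules

Let $\mathrm K\mathcal M_X$ be the Grothendieck ring of mixed Hodge modules on $X$. Let $\mathrm K^g\mathcal M_X$ be the $R$-submodule generated by the classes $f_!\underline{\mathbb Q}_Y$ for $f\colon Y\to X$. By base change and the Künneth formula, these submodules are stable under $f^*$, $f_!$, $\otimes$ and $\boxtimes$.

**Proposition 3.2.** *The rule*
$$r\cdot f_!\underline{\mathbb Q}_Y\longmapsto e(r)\cdot\big(x\mapsto|f^{-1}(x)(k_i)|\big)_i\qquad(r\in R)$$
*defines additive maps $\tau_X\colon\mathrm K^g\mathcal M_X\to\operatorname{Hom}_{\mathcal T}(\mathbf 1,\mathcal A(X))$. They commute with $f^*$, $f_!$, $\otimes$ and $\boxtimes$, and $\tau_\star=e$. Moreover, $\tau_X(M)=0$ if and only if $e(c_!(M\otimes N))=0$ for all $N\in\mathrm K^g\mathcal M_X$.*

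*Proof.* Let $M=\sum r_j\,(f_j)_!\underline{\mathbb Q}_{Y_j}$, and let $\varphi$ be the value the rule assigns to this expression. We claim that $e(c_!(M\otimes M))=0$ implies $\varphi=0$.

Each $e(r_j)$ is a symmetric Laurent polynomial in $u,v$. The affine line has $e=uv$, and an elliptic curve has $e=1-u-v+uv$. Hence there are $m\geq0$ and integer combinations of varieties $\gamma_j$ with $e(\gamma_j)=(uv)^me(r_j)$. For $\xi=\sum\gamma_j\times Y_j$ we obtain
$$e\Big(\int\xi^2\Big)=\sum_{j,j'}e(\gamma_j)e(\gamma_{j'})\,e(Y_j\times_XY_{j'})=(uv)^{2m}e(c_!(M\otimes M))=0.$$
By the first part of Corollary 2.4, the counting function of $\xi$ is $(uv)^m\varphi$. By the second part, it vanishes. This proves the claim.

The case $M=0$ shows that $\tau_X$ is well defined. The compatibilities hold on generators, where both sides are computed by the same composites and fibre products. Corollary 2.4 gives $\tau_\star=e$.

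The claim also shows that the radical lies in the kernel. Conversely, if $\tau_X(M)=0$, then $\tau_X(M\otimes N)=0$, and so $e(c_!(M\otimes N))=\tau_\star(c_!(M\otimes N))=0$. ∎

## 4. TQFTs for Deligne–Hodge polynomials

### 4.1. Representation varieties

We regard $\mathbf{Bdp}_n$ as an ordinary symmetric monoidal category. The finite set of basepoints is required to meet every component, and diffeomorphisms count as bordisms of length zero.

The geometrisation functor of [GLM, §4.1] sends a pair $(X,A)$ to $\mathfrak X_G(X,A)=\operatorname{Hom}(\Pi(X,A),G)$, where $\Pi$ is the fundamental groupoid. It sends a bordism to the span of restriction maps. By the Seifert–van Kampen theorem, this is a symmetric monoidal functor
$$\mathcal G\colon\mathbf{Bdp}_n\to\operatorname{Span}(\mathbf{Var}_{\mathbb C}).$$
The theory $\mathcal Z$ is $\mathcal G$ followed by pull-push on the groups $\mathrm K\mathcal M$, and $\mathcal Z^g$ is obtained in the same way from $\mathrm K^g\mathcal M$.

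*Proof of Theorem 1.1.* Put $\mathbf Z=\mathcal A\circ\mathcal G$. For closed connected $W$ we have $\mathfrak X_G(W,A)\cong\mathfrak X_G(W)\times G^{|A|-1}$. Proposition 3.1 gives monoidality and the formula for $\mathbf Z(W,A)$. Proposition 3.2 gives $\tau$ and its kernel. ∎

**Remark 4.1.** The proof applies to any symmetric monoidal functor into spans of varieties, and so also to geometrisations with parabolic data.

### 4.2. Removing the basepoints

For a finite group $H$, Dijkgraaf–Witten theory [DW, FQ] is a monoidal TQFT $\mathrm{DW}_H$ on $\mathbf{Bd}_n$. Its state space on $X$ has as a basis the isomorphism classes of principal $H$-bundles. For closed connected $W$,
$$\mathrm{DW}_H(W)=|\operatorname{Hom}(\pi_1(W),H)|/|H|.$$
Its matrix entries lie in $\mathbb Z[1/|H|]$, so it is defined over $\mathbb F_\ell$ whenever $\ell\nmid|H|$.

*Proof of Theorem 1.2(1).* Since $e(G)\neq0$, Corollary 2.4 shows that $\ell_i\nmid|G(k_i)|$ for almost all $i$. The family $(\mathrm{DW}_{G(k_i)})_i$ is therefore a symmetric monoidal functor $\mathbf{Bd}_n\to\mathcal T$. For almost all $i$ we have $\operatorname{Hom}(\pi_1(W),G(k_i))=\mathfrak X_G(W)(k_i)$, and Corollary 2.4 gives the required value. ∎

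### 4.3. Character varieties

Let $G\subseteq\mathrm{GL}_N$ be reductive. Put $Y=\mathrm{GL}_N/G$, and let $G_y$ be the stabilizer of $y\in Y$. Call a unital algebra of $N\times N$ matrices *nondegenerate* if the form $\operatorname{tr}(xx')$ is nondegenerate on it. Over $\mathbb C$ this is equivalent to semisimplicity.

Let $k=k_i$. For $y\in Y(k)$ and a unital subalgebra $B\subseteq\operatorname{Mat}_N(k)$, put $H_{y,B}=G_y(k)\cap B$, a finite group. Let $Z_{y,B}$ be the centralizer of $B$ in the algebraic group $G_y$, and set
$$\omega(y,B)=\begin{cases}|Z_{y,B}^\circ(k)|&\text{if $B$ is nondegenerate,}\\0&\text{otherwise.}\end{cases}$$
By descending induction on $B$, there are unique integers $c(y,B)$ with $\omega(y,B)=\sum_{B'\supseteq B}c(y,B')$. These data do not involve any manifold.

**Proposition 4.2.** *For every closed connected $W$, and for almost all $i$,*
$$|\mathcal R_G(W)(k)|=\sum_{y,B}\frac{c(y,B)\,|H_{y,B}|}{|\mathrm{GL}_N(k)|}\;\mathrm{DW}_{H_{y,B}}(W).\tag{2}$$

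*Proof.* Let $\Gamma=\pi_1(W)$, and consider
$$\widetilde X=\{(y,\rho)\in Y\times\operatorname{Hom}(\Gamma,\mathrm{GL}_N):\rho(\Gamma)\subseteq G_y\}\cong\mathrm{GL}_N\times^G\mathfrak X_G(W),$$
with its map $\pi$ to $\mathcal R_G(W)$. Let $B_\rho$ be the linear span of $\rho(\Gamma)$.

Over $\mathbb C$, the $G$-orbit of a representation is closed if and only if the Zariski closure of its image is reductive ([Ri, Theorem 3.6]; see also [BMR, §6] for disconnected groups). This is equivalent to semisimplicity of $B_\rho$. Hence, in each fibre of $\pi$, the points with $B_\rho$ nondegenerate form exactly one $\mathrm{GL}_N$-orbit.

This is a first-order statement, because $B_\rho$ is spanned by words of length at most $N^2$ in fixed generators of $\Gamma$. It therefore holds over the algebraically closed field $\prod_{\mathcal U}\overline k_i\supseteq\mathbb C$, and so over almost all $\overline k_i$.

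Let $O$ be this orbit above a $k$-point of $\mathcal R_G(W)$. It is stable under the Frobenius map $F$. By Lang's theorem it has a rational point, with stabilizer $Z$ say. The $\mathrm{GL}_N(k)$-orbits in $O(k)$ correspond to the $F$-conjugacy classes of $Z/Z^\circ$. If $x\in O(k)$ has stabilizer $Z_x$, then $|Z_x(k)|/|Z_x^\circ(k)|$ is the order of the corresponding $F$-centralizer. The reciprocals of these orders add up to $1$, so
$$\sum_{x\in O(k)}|Z^\circ_x(k)|=|\mathrm{GL}_N(k)|.$$
Summing over $\mathcal R_G(W)(k)$ gives
$$|\mathrm{GL}_N(k)|\,|\mathcal R_G(W)(k)|=\sum_y\ \sum_{\rho\colon\Gamma\to G_y(k)}\omega(y,B_\rho)=\sum_{y,B}c(y,B)\,|\operatorname{Hom}(\Gamma,H_{y,B})|.\qquad∎$$

Monoidal TQFTs admit direct sums [Sa]. On a connected $(n-1)$-manifold one takes the direct sum of the state spaces. A connected bordism acts separately in each theory, and by zero on tensor products that mix different theories. Values on closed connected manifolds add.

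*Proof of Theorem 1.2(2).* For almost all $i$ we have $\ell_i\nmid|\mathrm{GL}_N(k_i)|$. Choose integers $m(y,B)\geq0$ congruent modulo $\ell_i$ to the coefficients in (2). Over $\mathbb F_{\ell_i}$, form the direct sum of $m(y,B)$ copies of $\mathrm{DW}_{H_{y,B}}$, for all $y$ and $B$. These theories define a symmetric monoidal functor $\mathbf{Bd}_n\to\mathcal T$. By (2) and Corollary 2.4, its value on $W$ is $e(\mathcal R_G(W))$. ∎

## 5. Finiteness of the target

### 5.1. Character degrees

Put $q_i=|k_i|$. Call a family $(d_i)$ of positive rational numbers *rational* if there is $P\in\mathbb Q(t)$ with $d_i=P(q_i)$ for almost all $i$. Rational families form a multiplicative group, which contains all bounded families of positive integers.

The next lemma is a variant of results of Hadas [Had] and Jackson [Ja] for affine groups. We prove it in the form we need.

**Lemma 5.1.** *Let $H$ be an algebraic group over $\mathbb F$, and let $\chi_i$ be an irreducible complex character of $H(k_i)$. Then $(\chi_i(1))$ is rational. If $H$ is affine, then so is $(|H(k_i)|)$.*

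*Proof.* We use two standard facts [Ge, §3], [Ja, §4]. The orders of connected reductive groups of bounded dimension over $\mathbb F_q$ are values at $q$ of finitely many rational polynomials. The same holds for the character degrees of connected semisimple groups of bounded dimension.

The assertion on orders follows, since $H^\circ(k_i)$ has bounded index and the unipotent radical contributes a fixed power of $q_i$.

For the degrees we argue by induction on $\dim H$, using Clifford theory [Is, Chapters 6 and 11]. Passing to a constituent on a normal subgroup of bounded index divides the degree by a bounded integer. So we may assume that $H$ is connected.

Suppose that $H$ is not affine, or that it is reductive but not semisimple. Let $H'$ be its largest connected affine subgroup in the first case, and its derived group in the second. Let $Z$ be the connected centre of $H$. The homomorphism $H'\times Z\to H$ is surjective (by Rosenlicht's decomposition in the first case), with central kernel. By Lang's theorem, the image of $H'(k_i)\times Z(k_i)$ is a normal subgroup of index at most the number of geometric components of that kernel. Its character degrees are degrees of $H'(k_i)$, so induction applies.

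There remains the case where $H$ is affine with unipotent radical $U\ne1$. Let $V\subseteq U$ be a commutative closed subgroup, normal in $H$. Since $\mathbb F$ has characteristic zero, $V$ is a vector space on which $H$ acts linearly.

Fix nontrivial additive characters $\psi_i$ of $k_i$, and choose linear forms $f_i$ such that $\psi_i\circ f_i$ occurs in $\chi_i|_{V(k_i)}$. They define $f\in V^*(\mathbb F)$, with stabilizer $H_f$. Then $\chi_i$ is induced from an irreducible character of $H_f(k_i)$ that factors through $(H_f/\ker f)(k_i)$. The index of $H_f(k_i)$ is rational. So induction applies unless $H_f=H$ and $\ker f=0$.

We may therefore assume that every nontrivial such $V$ is a line, central in $H$, on which $\chi_i$ has nontrivial central character. In particular this holds for the centre $C$ of $U$. If $U$ had nilpotency class at least $3$, the penultimate nontrivial term of its lower central series would be commutative of dimension at least $2$. Hence $[U,U]\subseteq C$, and the commutator is a symplectic form on $U/C$, of dimension $2m\geq 0$ say.

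Choose a Levi decomposition $H=L\ltimes U$ and an $L$-stable complement to $\operatorname{Lie}C$ in $\operatorname{Lie}U$. Then $U$ is a Heisenberg group on which $L$ acts through $\mathrm{Sp}_{2m}$. The unique irreducible representation of $U(k_i)$ with the given central character has degree $q_i^m$. It extends to $H(k_i)$ by the Weil representation [Gé], since $q_i$ is odd for almost all $i$. By Gallagher's theorem, $\chi_i(1)$ is $q_i^m$ times a character degree of $L(k_i)$. Induction applies to $L$. ∎

**Lemma 5.2.** *Let $D_i$ be nonempty finite sets of positive integers such that every family $(d_i)$ with $d_i\in D_i$ is rational. Then there are nonzero $P_1,\dots,P_s\in\mathbb Q[t]$ with $D_i=\{P_1(q_i),\dots,P_s(q_i)\}$ for almost all $i$.*

*Proof.* Enumerate $\mathbb Q(t)$ as $P_1,P_2,\dots$. For $d\in D_i$, let $j_i(d)$ be the least $j$ with $P_j(q_i)=d$. Choose $d_i\in D_i$ maximizing $j_i$. By hypothesis there is an $s$ with $d_i=P_s(q_i)$ for almost all $i$. Then $j_i\le s$ on all of $D_i$.

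Discard those $P_j$, $j\le s$, for which $P_j(q_i)\notin D_i$ for almost all $i$. Since $\mathbb F$ is infinite, each remaining $P_j$ takes integer values at infinitely many integers. It is therefore a polynomial. ∎

### 5.2. Surfaces

**Theorem 5.3.** *There are finitely many nonzero $d_j,P_j\in\mathbb Q[t]$ and coefficients $t_j,s_j\in\mathbb Q(u,v)$ such that, for all $g\ge0$,*
$$\frac{e(\mathfrak X_G(\Sigma_g))}{e(G)}=\sum_jt_j\Big(\frac{e(G)}{d_j(uv)}\Big)^{2g-2},\qquad e(\mathcal R_G(\Sigma_g))=\sum_js_j\,P_j(uv)^{2g-2}.$$
*Here $G$ is arbitrary in the first formula and reductive in the second.*

*Proof.* For a finite group $H$, Frobenius' formula is the identity
$$\mathrm{DW}_H(\Sigma_g)=\sum_{\chi\in\operatorname{Irr}H}\big(|H|/\chi(1)\big)^{2g-2}$$
in $\mathbb Z[1/|H|]$. Apply Lemmas 5.1 and 5.2 to the sets of character degrees of $G(k_i)$, and group the characters by degree. Since $(q_i)=uv$ and $(|G(k_i)|)=e(G)$ in $\mathbb K$, we obtain the first formula with $t_j\in\mathbb K$.

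For the second, let $D_i$ be the set of all the integers $|H_{y,B}|/\chi(1)$, where $y$, $B$ and $\chi$ vary. A family $(y_i,B_i)$ defines a point $y\in Y(\mathbb F)$ and a subalgebra $B\subseteq\operatorname{Mat}_N(\mathbb F)$. The affine $\mathbb F$-group $G_y\cap B$ has $H_{y_i,B_i}$ as its group of $k_i$-points for almost all $i$. By Lemma 5.1, the sets $D_i$ satisfy the hypothesis of Lemma 5.2. Substituting Frobenius' formula in (2) gives the second formula with $s_j\in\mathbb K$.

Finally, merge terms whose bases have the same square. The first few values of $g$ give an invertible Vandermonde system over $\mathbb Q(u,v)$, so the coefficients lie in that field. ∎

For connected reductive groups, explicit forms of the first formula are in [BK]. The passage from such formulas to tensor categories is a case of [KOK], which we recall.

*Proof of Theorem 1.3(2).* Write the invariant as $\sum_j t_j\lambda_j^{2g-2}$. If $t_j\notin\mathbb Z_{\geq0}$, let $\mathcal C_j$ be Deligne's category $\operatorname{Rep}(S_{t_j})$, which is semisimple [D4], and let $A_j$ be its generating object. Otherwise let $\mathcal C_j$ be the category of vector spaces, and let $A_j$ be the algebra of functions on $t_j$ points.

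In both cases $A_j$ is a commutative Frobenius algebra that assigns $t_j$ to every closed connected surface. After multiplying its counit by $\lambda_j^{-2}$ and its coproduct by $\lambda_j^2$, it assigns $t_j\lambda_j^{2g-2}$ to $\Sigma_g$.

Let $\mathcal C$ be the additive and idempotent completion of $\bigotimes_j\mathcal C_j$. It is semisimple, because in characteristic zero tensor products of finite-dimensional semisimple algebras are semisimple. The commutative Frobenius algebra $\bigoplus_jA_j$ in $\mathcal C$ defines the required TQFT. ∎

### 5.3. Higher dimensions

*Proof of Theorem 1.3(3).* Let $\gamma_1,\dots,\gamma_{n-1}$ be the standard basis of $\pi_1(T^{n-1})$. For $j\in\mathbb Z$, let $V_j$ be the solid torus bounding $T^2$ with meridian $\gamma_2+j\gamma_1$. Obtain $N_j$ from $V_j\times T^{n-3}$ by surgery on disjoint interior circles representing $\gamma_3,\dots,\gamma_{n-1}$; there are none if $n=3$.

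Then $\partial N_j=T^{n-1}$, and $\pi_1(N_j)$ is the quotient of $\mathbb Z^{n-1}$ by $\gamma_2+j\gamma_1,\gamma_3,\dots,\gamma_{n-1}$. Hence $W_{jj'}=N_j\cup\overline{N_{j'}}$ has fundamental group $\mathbb Z/(j-j')$.

In any theory as in the statement, the invariant of $W_{jj'}$ is the pairing of a vector depending on $j$ with a covector depending on $j'$. They belong to the state space of $T^{n-1}$ and its dual; for a tensor category, use $\operatorname{Hom}(\mathbf 1,Z(T^{n-1}))$. So it suffices to show that the matrix of these invariants has infinite rank.

*Representation varieties.* Let $\delta=\dim G$, and let $c(m)$ be the number of components of $G$ on which $x^m=1$ identically. The polynomial $e(\{x\in G:x^m=1\})$ equals $c(m)(uv)^\delta$ plus terms of total degree less than $2\delta$. Choose $m_0>0$ such that $c(m)$ has the same value $c$ at all nonzero multiples of $m_0$. The map $x\mapsto x^{m_0}$ has nonzero differential at $1$, so $c<c(0)$.

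Restrict $j,j'$ to any finite set of multiples of $m_0$. The matrix of top coefficients has $c(0)$ on the diagonal and $c\geq0$ elsewhere, so it is positive definite. Thus the matrix $\big(e(\mathfrak X_G(W_{jj'}))\big)$ is nonsingular.

*Character varieties.* A finite group has finitely many conjugacy classes of homomorphisms to $G$, so the off-diagonal entries are integers. The diagonal entries equal $e(G/\!/G)$. This is not constant, because the trace of a faithful representation is a nonconstant invariant function. Hence every finite principal submatrix is nonsingular. ∎

*Proof of Theorem 1.3(1).* By (3) we may assume $n=2$. As in [GP2], the value on $T^2$ would be the dimension or superdimension of $Z(S^1)$, hence an integer. But $\mathcal R_G(T^2)$ surjects onto $G/\!/G$, so it has positive dimension. Also $\dim\mathfrak X_G(T^2)>\dim G$, since one-parameter subgroups cover a Zariski dense subset of $G^\circ$, whose elements therefore have centralizers of positive dimension. So neither invariant is constant on $T^2$. ∎

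## 6. Some examples

### 6.1. Commutative groups

Let $G$ be an elliptic curve. It is not polynomial count, and $e(G)=(1-u)(1-v)$. The theory of Section 4.2 assigns to $S^1$ the group algebra of $G(k_i)$, an object of $\mathcal T$ of dimension $(1-u)(1-v)$. All characters have degree one, so for surfaces the semisimple target is $\operatorname{Rep}(S_{(1-u)(1-v)})$.

### 6.2. General affine group

Let $G=\mathbb C\rtimes\mathbb C^*$ and $q=uv$. The group $G(k_i)$ has $q_i-1$ linear characters and one character of degree $q_i-1$. Theorem 5.3 gives
$$e(\mathfrak X_G(\Sigma_g))=q(q-1)\Big((q-1)\big(q(q-1)\big)^{2g-2}+q^{2g-2}\Big)=q^{2g-1}\big((q-1)^{2g}+q-1\big),$$
in agreement with [GLM, §5.2]. The semisimple target is $\operatorname{Rep}(S_{q-1})$. The circle is sent to the sum of the generating object and $\mathbf 1$. This object has dimension $q$, while its space of global sections has dimension two, the rank of the module found in [GLM].

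### 6.3. Concluding remarks

We leave open whether Theorem 1.1 holds with $e$ replaced by the class in $\mathrm K\mathbf{MHS}$, and whether $\tau$ extends to all mixed Hodge modules. Answering the first question by our method would have the following consequence.

**Proposition 6.1.** *Suppose that, for some ultraproducts $\mathbb F\supseteq\mathbb C$ and $\mathbb K$ of finite fields, there is an injective ring homomorphism $\iota\colon R\to\mathbb K$ with $(|X(k_i)|)_i=\iota[H_c^\bullet(X)]$ for all complex varieties $X$. Then the Mumford–Tate conjecture holds for all abelian varieties over number fields.*

*Proof.* The conjecture passes to isogeny factors, so it suffices to treat the Jacobian of a curve $C$. Enlarge the number field so that the $\nu$-adic monodromy group $G_\nu$ is connected.

The coefficient of $t^j$ in $(1-t)(1-[\mathbb A^1]t)\sum_m[\operatorname{Sym}^mC]\,t^m$ has Hodge class $(-1)^j[\Lambda^jH^1(C)]$. Its point count is $(-1)^j$ times the trace of Frobenius on $\Lambda^jH^1(C)$. So any integer polynomial relation among the characters $\Lambda^jH^1(C)$ of $G_\nu$ holds in $\mathbb K$. It then holds in $R$, and hence among the same characters of the Mumford–Tate group $\mathrm{MT}$.

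For a faithful representation of a connected group, these characters generate a ring whose transcendence degree is the rank of the group. Therefore $\operatorname{rk}\mathrm{MT}\le\operatorname{rk}G_\nu$. Since $G_\nu\subseteq\mathrm{MT}_{\mathbb Q_\nu}$ by [D3], the ranks agree. By [LP, Theorem 4.3], equality of ranks implies equality of the groups. ∎

## References

[BGN] D. Ben-Zvi, S. Gunningham, D. Nadler. The character field theory and homology of character varieties. arXiv:1705.04266.

[BK] N. Bridger, M. Kamgarpour. Character stacks are PORC count. arXiv:2203.04521.

[BMR] M. Bate, B. Martin, G. Röhrle. A geometric approach to complete reducibility. *Invent. Math.* 161 (2005).

[D1] P. Deligne. Théorème d'intégralité. Appendix to Exposé XXI of SGA 7 II, Lecture Notes in Math. 340.

[D2] P. Deligne. La conjecture de Weil II. *Publ. Math. IHÉS* 52 (1980).

[D3] P. Deligne. Hodge cycles on abelian varieties. In Lecture Notes in Math. 900 (1982).

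[D4] P. Deligne. La catégorie des représentations du groupe symétrique $S_t$, lorsque $t$ n'est pas un entier naturel. In *Algebraic groups and homogeneous spaces*, Tata Institute, 2007.

[DW] R. Dijkgraaf, E. Witten. Topological gauge theories and group cohomology. *Comm. Math. Phys.* 129 (1990).

[Fa] G. Faltings. $p$-adic Hodge theory. *J. Amer. Math. Soc.* 1 (1988).

[FQ] D. Freed, F. Quinn. Chern–Simons theory with finite gauge group. *Comm. Math. Phys.* 156 (1993).

[Ge] M. Geck. A first guide to the character theory of finite groups of Lie type. arXiv:1705.05083.

[Gé] P. Gérardin. Weil representations associated to finite fields. *J. Algebra* 46 (1977).

[GHV] Á. González-Prieto, M. Hablicsek, J. Vogel. Arithmetic-geometric correspondence of character stacks via Topological Quantum Field Theory. arXiv:2309.15331.

[GLM] Á. González-Prieto, M. Logares, V. Muñoz. A lax monoidal Topological Quantum Field Theory for representation varieties. arXiv:1709.05724.

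[GP1] Á. González-Prieto. Motivic theory of representation varieties via Topological Quantum Field Theories. arXiv:1810.09714.

[GP2] Á. González-Prieto. Quantization of algebraic invariants through Topological Quantum Field Theories. arXiv:2206.00709.

[Had] I. Hadas. Spectral equivalence of smooth group schemes over principal ideal local rings. *J. Algebra* (2024).

[Har] N. Harman. Deligne categories as limits in rank and characteristic. arXiv:1601.03426.

[HRV] T. Hausel, F. Rodriguez-Villegas. Mixed Hodge polynomials of character varieties, with an appendix by N. M. Katz. *Invent. Math.* 174 (2008).

[Is] I. M. Isaacs. *Character theory of finite groups*. Academic Press, 1976.

[Ja] A. Jackson. A polynomial result for dimensions of irreducible representations of smooth affine group schemes over principal ideal local rings. arXiv:2405.13724.

[Jo] W. Johnson. Counting mod $n$ in pseudofinite fields. arXiv:1912.07223.

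[KOK] M. Khovanov, V. Ostrik, Y. Kononov. Two-dimensional topological theories, rational functions and their tensor envelopes. *Selecta Math.* 28 (2022).

[LMN] M. Logares, V. Muñoz, P. E. Newstead. Hodge polynomials of $\mathrm{SL}(2,\mathbb C)$-character varieties for curves of small genus. *Rev. Mat. Complut.* 26 (2013).

[LP] M. Larsen, R. Pink. Abelian varieties, $\ell$-adic representations, and $\ell$-independence. *Math. Ann.* 302 (1995).

[MM] J. Martínez, V. Muñoz. E-polynomials of the $\mathrm{SL}(2,\mathbb C)$-character varieties of surface groups. *IMRN* (2016).

[Ri] R. W. Richardson. Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups. *Duke Math. J.* 57 (1988).

[Sa] S. Sawin. Direct sum decompositions and indecomposable TQFTs. *J. Math. Phys.* 36 (1995).

[Se1] J.-P. Serre. Groupes algébriques associés aux modules de Hodge–Tate. *Astérisque* 65 (1979).

[Se2] J.-P. Serre. Lettres à Ken Ribet du 1/1/1981 et du 29/1/1981. *Œuvres* IV, no. 133.
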